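\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Lipschitz changes of variables beyond heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neeman showed that if $V$ has oscillation at most $c$ and $D^2V\ge-\lambda$, then
$e^{-V}d\gamma$ is a $2(2\lambda)^{e^c}$-Lipschitz image of the Gaussian measure $\gamma$.
We lower the constant to $Ce^{Cc}(\log 2\lambda)^C$, with $C$ universal, and we
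weaken the Hessian bound to a gradient bound. The heat-flow map does not satisfy
such an estimate, so we construct different maps.
\end{abstract}

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\R^n$. A probability measure $\mu$ is an
\emph{$L$-Lipschitz image} of $\gamma$ if $\mu=T_\#\gamma$ for some $L$-Lipschitz
$T:\R^n\to\R^n$. Such a measure inherits the isoperimetric and functional inequalities of
$\gamma$, at a price depending only on $L$. By Caffarelli's theorem~\cite{Caf}, one can take
$L=1$ if $d\mu=e^{-V}d\gamma$ with $V$ convex.

Convexity can be relaxed. For $n=1$, Bobkov~\cite{Bob} proved that $L=e^c$ works whenever
$V^*\le V\le V^*+c$ for a convex $V^*$. For general $n$, Colombo, Figalli and
Jhaveri~\cite{CFJ} treated compactly supported perturbations, and Neeman~\cite{Nee} treated
bounded ones, using the heat-flow map of Kim and Milman~\cite{KM} (see also~\cite{MS}).

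\begin{theorem}[Neeman]\label{thm:neeman}
If $d\mu=e^{-V}d\gamma$ is a probability measure, $\sup V-\inf V\le c$, and
$D^2V\ge-\lambda$ with $\lambda\ge1$, then $\mu$ is a $2(2\lambda)^{e^c}$-Lipschitz image
of $\gamma$.
\end{theorem}

These hypotheses make $V$ Lipschitz with constant $\sqrt{2\lambda c}$: take
$h=\nabla V(x)/\lambda$ in $c\ge V(x+h)-V(x)\ge\inr{\nabla V(x)}{h}-\lambda|h|^2/2$.
Dimension-free bounds for $N$-Lipschitz potentials were found by Fathi, Mikulincer and
Shenfeld~\cite{FMS}. Brigati and Pedrotti~\cite{BP} sharpened them to $\exp(N^2/2+2N)$, and
Gw\'o\'zd\'z~\cite{Gwo} obtained $\exp(O(N^2))$ for the Brenier map as $N\to\infty$. In the
setting of Theorem~\ref{thm:neeman}, these bounds are exponential in $\lambda$. We show that
a power of $\log\lambda$ is enough.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Let $d\mu=e^{-V}d\gamma$ be a
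probability measure on $\R^n$, where $V$ is $N$-Lipschitz and $\sup V-\inf V\le c$. Then
$\mu$ is an $L$-Lipschitz image of $\gamma$ for
\[
  L=Ce^{Cc}\big(\log(e+N)\big)^C .
\]
In particular, Theorem~\ref{thm:neeman} holds with the constant $Ce^{Cc}(\log2\lambda)^C$.
\end{theorem}

The dependence on $c$ is optimal up to the value of $C$, and the heat-flow map itself can have
Lipschitz constant of order at least $\lambda^{1/8}$ with $c=\log3$; see
Section~\ref{sec:last}. We do not determine the optimal dependence on $\lambda$.

One consequence is a version of Bobkov's theorem in every dimension, with a logarithmic loss.
Another concerns bounded potentials with no regularity at all.

\begin{corollary}\label{cor}
Let $d\mu=e^{-V}d\gamma$ be a probability measure on $\R^n$.
\begin{enumerate}
\item[(a)] If $V^*$ is convex and $V-V^*$ is $N$-Lipschitz with oscillation at most $c$, then
the conclusion of Theorem~\ref{thm:main} holds.
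\item[(b)] If $\sup V-\inf V\le c$ and $0<\eps\le1/2$, then $\mu$ is within
$W_\infty$-distance $\eps$ of a $Ce^{Cc}(\log(1/\eps))^C$-Lipschitz image of $\gamma$.
\end{enumerate}
\end{corollary}

The argument of~\cite{KM,Nee} lets us settle for a map that produces the right density up to
a small relative error (Section~\ref{sec:heat}). In low dimensions we obtain such a map by
rotating the spheres about the origin at random, in the spirit of averaging along irregular
curves~\cite{CG}. In high dimensions we replace the velocity of the heat flow by a staircase
approximation, and glue many such approximations into one non-injective map. This borrows ideas
from Alberti's Lusin-type theorem~\cite{Alb}, dithered quantization~\cite{GS}, and random
projections~\cite{JL}. For earlier constructions of maps with prescribed Jacobian in a fixed
dimension, see~\cite{DM,RY,McM}.

\section{The heat-flow map}\label{sec:heat}

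We may assume that $c\ge1$. Put
\[
  f=e^{-V},\qquad K=c+\log(e+N),\qquad Q=10e^c\log(e+N).
\]
Thus $e^{-c}\le f\le e^c$ and $K\le Q$, and our goal is $L\le Q^C$. The letter $C$ stands for
universal constants that may change from line to line. We write $f\gamma$ for $f\,d\gamma$ and
$Z$ for a standard Gaussian vector. For matrices and tensors, $|\cdot|$ is the Hilbert--Schmidt
norm and $\|\cdot\|$ is the operator norm. The Gaussian divergence of a vector field is
$\delta u=\inr xu-\operatorname{div}u$. Fix a smooth nondecreasing function $\psi$ that equals
$0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

Let $P_sf(x)=\E f(e^{-s}x+\sqrt{1-e^{-2s}}Z)$ be the Ornstein--Uhlenbeck semigroup, whose
generator is $-\delta\nabla$. We run it backwards on a logarithmic clock, and average in time so
that time derivatives stay bounded. Let $\phi$ be a smooth probability density supported in
$[1,2]$. For $t\in\R$ and $r=e^{-t}$, set
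\[
  f_t=\int P_{sr^2}f\;\phi(s)\,ds,\qquad
  u_t=2\int sr^2\,\nabla P_{sr^2}f\;\phi(s)\,ds,\qquad v_t=\frac{u_t}{f_t}.
\]
Then $\partial_tf_t=\delta u_t$. This is the continuity equation, so the flow of $v_t$ carries
the measures $f_t\gamma$ to one another. They tend to $\gamma$ as $t\to-\infty$ and to $\mu$ as
$t\to\infty$. Note that $u_t$ is a gradient and that $\inf f\le f_t\le\sup f$.

\begin{lemma}\label{lem:heat}
For every $t$,
\begin{equation}\label{eq:v}
  |\nabla\log f_t|\le\frac{C\sqrt c}{r},\quad
  |v_t|\le C\sqrt c\min\{r,r^{-1}\},\quad
  \|\nabla v_t\|\le Cc\min\{1,r^{-1}\}.
\end{equation}
For $t\ge0$ we also have $|\delta u_t|\le Ce^cf_t$ and
\begin{equation}\label{eq:hs}
\begin{aligned}
  |\nabla^ju_t|&\le Ce^c\sqrt{(j+1)!}\;r^{1-j}&&(j\ge0),\\
  |\nabla^j\partial_t^if_t|&\le Ce^cr^{-j}&&(0\le i,j\le2),
\end{aligned}
\end{equation}
as well as
\begin{equation}\label{eq:small}
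  \|\nabla v_t\|\le C(a+a^2),\qquad a=\frac{\min\{\sup f-\inf f,\ r\Lip f\}}{\inf f}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H_j$ be the $j$th Hermite tensor, so that $H_1(Z)=Z$ and $H_2(Z)=Z\otimes Z-\Id$. Then
\begin{equation}\label{eq:hermite}
  \nabla^jP_sf(x)=(e^{2s}-1)^{-j/2}\,\E\big[f(e^{-s}x+\sqrt{1-e^{-2s}}Z)H_j(Z)\big].
\end{equation}
By Bessel's inequality, the expectation has norm at most $\sqrt{j!}\sup f$. Integration by parts
gives $\partial_tf_t=2\int P_{sr^2}f\,(s\phi)'\,ds$, and a similar formula for $\partial_t^2f_t$.
This proves~\eqref{eq:hs} and the bound on $\delta u_t$.

If $g>0$ and $\sup g\le e^c\inf g$, then splitting the expectation at $|Z_1|=2\sqrt c$ shows that
$\E[g(Z)|Z_1|^j]\le Cc^{j/2}\E g(Z)$ for $j=1,2$. Hence
$\|\nabla^jP_sf\|\le Cc^{j/2}(e^{2s}-1)^{-j/2}P_sf$ for these $j$. Since
$\nabla v_t=\nabla u_t/f_t-v_t\otimes\nabla\log f_t$, we obtain~\eqref{eq:v}. For~\eqref{eq:small},
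apply~\eqref{eq:hermite} instead to $f-\inf f$ and to the directional derivatives of $f$.
\end{proof}

The flow of $v_t$ over a time interval is $\exp(\int\|\nabla v_t\|_\infty dt)$-Lipschitz. By
\eqref{eq:v}, the flow maps converge uniformly as the endpoints tend to $\pm\infty$. So
\eqref{eq:v} and~\eqref{eq:small} take care of the two ends of the time axis:
\begin{enumerate}
\item[(H1)] an $e^{Cc}$-Lipschitz map $T^0$, with $|T^0(x)-x|\le C\sqrt c$, pushes $\gamma$ onto
$f_0\gamma$;
\item[(H2)] a $C$-Lipschitz map pushes $f_K\gamma$ onto $\mu$.
\end{enumerate}
On $[0,K]$ the same reasoning costs $e^{CcK}$, which is the factor that we have to avoid.
It is harmless when the oscillation is small.

\begin{lemma}\label{lem:correct}
Suppose that $T$ is $L$-Lipschitz and $T_\#\gamma=\nu$. Let $h$ be a $\Lambda$-Lipschitz
probability density with respect to $\nu$, with $|h-1|\le\eps\le1/2$. Then $h\nu$ is a
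$CL(e+L\Lambda)^{C\eps}$-Lipschitz image of $\gamma$.
\end{lemma}

\begin{proof}
The map $T$ pushes $(h\circ T)\gamma$ onto $h\nu$. Apply Lemma~\ref{lem:heat} to $h\circ T$ in
place of $f$. The integral of $\|\nabla v_t\|_\infty$ over $\R$ is at most
\[
  C+C\int_0^\infty\min\{\eps,L\Lambda e^{-t}\}\,dt\le C+C\eps\log(e+L\Lambda).\qedhere
\]
\end{proof}

\section{Lipschitz maps in low dimensions}

We first allow a polynomial dependence on $n$. After a suitable rotation of each sphere about the
origin, $f$ will have nearly the correct averages along all radial segments. A monotone
rearrangement of each ray is then Lipschitz.

\begin{proposition}\label{prop:low}
The measure $\mu$ is an $(nQ)^C$-Lipschitz image of $\gamma$.
\end{proposition}

\begin{proof}
By Bobkov's theorem we may assume that $n\ge2$. Write $a\lesssim b$ for $a\le(nQ)^Cb$, and
$a\approx b$ if $a\lesssim b\lesssim a$. Let $p(R)$ be the density of $|Z|$, let $q=q(R)$ be its
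distribution function, and let $\bar q=\min\{q,1-q\}$. We use $(q,\theta)\in(0,1)\times S^{n-1}$
as coordinates for the point $R\theta$, so that $\gamma$ is the uniform measure. The usual tail
estimates for $|Z|$ give
\begin{equation}\label{eq:chi}
  \frac{\bar q}p\le CR,\qquad \frac{\bar q}{p}\approx\min\{R,R^{-1}\},\qquad
  R^2\approx\log\frac1{\bar q}\quad\text{if }q\ge\tfrac12 .
\end{equation}

Let $\eps=Q^{-C_1}$ for a large universal $C_1$, and let $k_1$ be the least integer with
$2^{k_1}\ge(e+N)^2$. Cut $(0,1)$ into the intervals $[2^{-j-1},2^{-j}]$ and
$[1-2^{-j},1-2^{-j-1}]$, $j\ge1$. On an interval of the second kind with $2^{-j}<\eps$, set
$k_0=\lceil\log_2j\rceil$. On all other intervals set $k_0=0$. By~\eqref{eq:chi}, on each of these
intervals $I$ the radius varies by a bounded factor, and
\begin{equation}\label{eq:k0}
  2^{k_0}\approx\max\{1,R^2\},\qquad 2^{k_0}|I|\approx Rp(R).
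\end{equation}

\emph{The rotations.} Give $SO(n)$ its Hilbert--Schmidt Riemannian metric. Let $\Gamma_k$ be
independent, with $\Gamma_k$ uniform in the ball of radius $2^{-k}\operatorname{diam}SO(n)$ about
the identity. Put
\[
  \varphi_k(q,\theta)=\E f(q,\Gamma_{k_1}\cdots\Gamma_k\theta)\quad(k\le k_1),\qquad
  \varphi_k=f\quad(k>k_1).
\]
Since $\Gamma_0$ has the Haar distribution, $\varphi_0$ does not depend on $\theta$. We claim that
\begin{equation}\label{eq:lipk}
  \Lip_\theta\varphi_k\lesssim2^k\qquad\text{for }k\ge k_0.
\end{equation}
For $k>k_1$ this follows from $\Lip_\theta f\le e^cNR$ and~\eqref{eq:k0}. For $k\le k_1$ it follows
from the Bishop--Gromov inequality, by which two balls of radius $\varrho$ whose centers are at
distance $h$ share all but a fraction $n^2h/\varrho$ of their volume.

Fix $I$. For $k_0\le k\le k_1$, divide $I$ into $2^{k-k_0}$ equal \emph{windows}, and each window
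into $m$ equal \emph{cells}. Define a path $g_k:I\to SO(n)$ as follows. On the middle fraction
$1-\eps$ of each cell it equals an independent copy of $\Gamma_k$. It returns to the identity at
both ends of the cell, at constant speed along a minimizing geodesic. Let
$U(q)=g_{k_1}(q)\cdots g_{k_0}(q)$, with $U=\Id$ if $k_0>k_1$, and let
$\tilde f(q,\theta)=f(q,U(q)\theta)$. Then
\[
  \tilde f=\varphi_{k_0}+\sum_{k=k_0}^{k_1}D_k,\qquad
  D_k=\varphi_{k+1}(q,g_k\cdots g_{k_0}\theta)-\varphi_k(q,g_{k-1}\cdots g_{k_0}\theta).
\]
For a window $w$ of level $k$, let $\bar D_w(\theta)$ be the average of $D_k(\cdot,\theta)$ over $w$.
Given the paths of lower level, the averages of $D_k$ over the middle parts of the cells are
independent, centered, and bounded by $e^c$. By Hoeffding's inequality,
$|\bar D_w(\theta)|\le2e^c\eps$ with probability at least $1-2e^{-m\eps^2/2}$. Take a union bound
over the windows in $I$ and over a net of the sphere, using~\eqref{eq:lipk}. The logarithm of the
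number of events is $\lesssim1$. So for some $m\lesssim1$ we can choose the paths such that
\[
  |\bar D_w(\theta)|\le3e^c\eps\qquad\text{for all $w$ and $\theta$.}
\]
Do this separately on each $I$. The map $(q,\theta)\mapsto(q,U(q)\theta)$ pushes $\tilde f\gamma$ onto
$\mu$. Its Lipschitz constant on $\R^n$ is $\lesssim1$, because
$\|dU/dq\|\lesssim2^{-k_0}/|I|\approx1/(Rp)$.

\emph{The rearrangement.} For an interval $w$, let $b_w$ be the tent function on $w$ with average
$1$. Define
\[
  F=\tilde f-\sum_w\bar D_w(\theta)b_w(q)-z(\theta)b_{[1/4,1/2]}(q),\qquad
  z(\theta)=\int_0^1\varphi_{k_0}(q,\theta)\,dq-1 .
\]
Then $\int_0^1F\,dq=1$ for every $\theta$. Since $\int\varphi_0\,dq=1$ and $k_0=0$ outside a set of
length $\eps$, we have $|z|\le e^c\eps$. Thus $|F-\tilde f|\le Ck_1e^c\eps$, and we fix $C_1$ so that
$|\tilde f/F-1|\le1/Q$.

Let $\Phi(q,\theta)=\int_0^qF(q',\theta)\,dq'$. We claim that
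\begin{equation}\label{eq:Phi}
  |\nabla_\theta\Phi|\lesssim Rp(R).
\end{equation}
Indeed, $D_k-\bar D_wb_w$ has integral zero over each window $w$ of level $k$. So only the window
containing $q$ contributes at that level, and its contribution is $\lesssim2^k|w|=2^{k_0}|I|$. The
remaining part of $F$ is $\varphi_{k_0}-zb_{[1/4,1/2]}$, which does not depend on $\theta$ for
$q\le1/4$. For $q>1/4$ we write its integral over $[0,q]$ as $1$ minus its integral over $[q,1]$.
By~\eqref{eq:lipk} this contributes $\lesssim\sum_{i\ge j}i2^{-i}\lesssim2^{k_0}|I|$, where $j$ is the
index of $I$. Now~\eqref{eq:Phi} follows from~\eqref{eq:k0}.

Define $R'(R,\theta)$ by $\Phi(q(R'),\theta)=q(R)$, so that $R\theta\mapsto R'\theta$ pushes $\gamma$ onto
$F\gamma$. Since $e^{-c}/2\le F\le2e^c$, the quantity $\log(q/(1-q))$ changes by at most $Cc$ between
$R$ and $R'$. By~\eqref{eq:chi}, $R'\approx R$ and $p(R')\approx p(R)$. Differentiating the definition
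and using~\eqref{eq:Phi} gives $|\partial_RR'|\lesssim1$ and $|\nabla_\theta R'|\lesssim R$. So this map
also has Lipschitz constant $\lesssim1$.

Finally, on a window of level $k$ we have $|\bar D_w|+\Lip_\theta\bar D_w\lesssim NR$ and
$|db_w/dR|\lesssim2^k/R$. Also $\Lip z\lesssim1$. Hence $\tilde f/F$ has Lipschitz constant
$\lesssim(e+N)^3$ on $\R^n$. Lemma~\ref{lem:correct} passes from $F\gamma$ to $\tilde f\gamma$ at a cost
$\lesssim(e+N)^{C/Q}\le C$.
\end{proof}

\section{Mixtures of Lipschitz maps}

In high dimensions we will construct a random map whose push-forward is nearly correct on average.
The next lemma turns such a map into a deterministic one. Let $S$ be a power of two, and from now on
let $s$ be uniformly distributed on $\{0,\dots,S-1\}^{\lfloor n/2\rfloor}$.

\begin{lemma}\label{lem:mix}
Let $R\ge1$ and let $T_s:\R^n\to\R^n$ be $L$-Lipschitz maps. Suppose that $T_s(x)=T_{s'}(x)$ whenever
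$s'=s+e_j$ and $(-1)^{s_j}x_{2j-1}\ge R$. Then $\E_s(T_s)_\#\gamma$ is an $S^Ce^{CR^2}L$-Lipschitz image
of $\gamma$.
\end{lemma}

\begin{proof}
We start in the plane. For a smooth function $a$ on $\R^2$ and $h=x_2a$, the field
$(\partial_2h-x_2h,\,x_1h-\partial_1h)$ has zero Gaussian divergence, and it equals $(a,0)$ on the
horizontal axis. Let $\Gamma_\pm=\pm[1,\infty)\times\{0\}$. We use two choices of $a$.
\begin{itemize}
\item Take $a$ compactly supported in $\{x_1>-1\}$ and equal to $1$ on $[0,1]\times\{0\}$. The time-one
flow $\Theta$ is $C$-Lipschitz, preserves $\gamma$, fixes $\Gamma_-$, and maps $[0,\infty)\times\{0\}$ onto
$\Gamma_+$.
\item Take $a=x_1/(1+|x|^2)$. The field is $C$-Lipschitz. Its time-$R^2$ flow $\Theta_R$ is
$e^{CR^2}$-Lipschitz, preserves $\gamma$, and maps $\Gamma_\pm$ into $R\Gamma_\pm$.
\end{itemize}
In complex notation, let $\pi(z)=\Theta(-z^2/|z|)$. This Lipschitz map pushes the restriction of
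$\gamma$ to the left or to the right half-plane onto $\gamma/2$. It sends the vertical axis into
$\Gamma_+$, and it sends both $\Gamma_+$ and $\Gamma_-$ into $\Gamma_-$.

We claim that the plane is covered by closed sets $\Omega_0,\dots,\Omega_{2^k-1}$ such that the $k$th
iterate $\pi^k$ pushes each $\gamma|_{\Omega_i}$ onto $2^{-k}\gamma$, only consecutive sets meet, and
$\pi^k(\Omega_i\cap\Omega_{i+1})$ lies in $\Gamma_+$ for even $i$ and in $\Gamma_-$ for odd $i$. This is
trivial for $k=0$. To pass to $k+1$, split $\Omega_i$ into the parts that $\pi^k$ sends to the closed left
and right half-planes. List the left part first if $i$ is even, and the right part first if $i$ is odd.
The stated properties of $\pi$ give the claim.

Take $2^k=S$, and let $\Xi:\R^n\to\R^n$ apply $\Theta_R\circ\pi^k$ to each pair $(x_{2j-1},x_{2j})$. If $n$
is odd, it leaves the last coordinate unchanged. Then $\Xi$ is $S^Ce^{CR^2}$-Lipschitz. Define
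$T=T_s\circ\Xi$ on the set where the $j$th pair lies in $\Omega_{s_j}$ for every $j$. Changing one index at a
time, we see from the hypothesis that these definitions agree on the overlaps, which are null sets. So $T$ is
continuous and $L\Lip\Xi$-Lipschitz on each of finitely many closed sets covering $\R^n$. It is therefore
$L\Lip\Xi$-Lipschitz, and $T_\#\gamma=\E_s(T_s)_\#\gamma$.
\end{proof}

To meet the hypothesis of Lemma~\ref{lem:mix}, we will use $s$ through the slowly varying \emph{labels}
\[
  \ell_j(x)=\frac{s_j+(-1)^{s_j}\big(\psi(x_{2j-1})-\frac12\big)}{S}.
\]
The labels of $s$ and $s+e_j$ coincide wherever $(-1)^{s_j}x_{2j-1}\ge1$. Regard $\R^n$ as a real subspace
of $\mathbb C^{\lceil n/2\rceil}$, and give the last complex coordinate the label $0$ if $n$ is odd. For
$m<S/4$, define $G(x):\R^n\to\mathbb C^m=\R^{2m}$ by
\[
  G(x)q=\frac1{\sqrt m}\Big(\sum_je^{2\pi\mathrm i\,l\,\ell_j(x)}q_j\Big)_{l=1}^m .
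\]

\begin{lemma}\label{lem:G}
For all $x,p,q\in\R^n$,
\[
  \E_s|Gq|^2=|q|^2,\qquad \E_s\inr{p}{(G^*G-\Id)q}^2\le\frac{|p|^2|q|^2}{m},
\]
and $|\nabla_x^i(Gq)|\le Cm|q|/S$ for $i=1,2$.
\end{lemma}

\begin{proof}
The labels are independent, and each nonconstant one has a law modulo $1$ that is invariant under translation
by $2/S$. So the variables $e^{2\pi\mathrm i\,l(\ell_j-\ell_{j'})}$, for $1\le l\le m$ and $j\ne j'$, are
centered and orthonormal. Now $\inr{p}{(G^*G-\Id)q}$ is the real part of
$m^{-1}\sum_l\sum_{j\ne j'}\bar p_{j'}q_je^{2\pi\mathrm i\,l(\ell_j-\ell_{j'})}$, which gives the first two
claims. The last one holds because different labels depend on different coordinates.
\end{proof}

By summing over entries, these bounds extend to tensors $p,q$, with Hilbert--Schmidt norms.

\section{Lipschitz maps in high dimensions}

The flow of $v_t$ can stretch by a constant factor in each unit of time. To stop these factors from
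multiplying, we replace $v_t$ by a staircase whose derivative is nearly zero. A particle that comes near a jump
of the staircase is stopped for good, so it is stretched only once. Each point lies near a jump for only a few
values of $s$. A small block of coordinates records the position of each particle relative to the jumps, and
this keeps the map invertible for each $s$.

We need parameters
\[
  M,\quad m,\quad J,\quad 1/\sigma,\quad 1/\kappa,\quad S .
\]
They are powers of two, chosen in this order. Each is comparable to a sufficiently large universal power of
the preceding one, and $M$ to such a power of $Q$. Thus $S\le Q^C$. In the estimates of this section, the
exponents in $Q^C$ and in $\poly(a)$ (a quantity bounded by $a^C$) do not depend on these choices. Put
\[
  \eta=K/M,\qquad t_k=k\eta,\qquad r_k=e^{-t_k},\qquad d=M(2m+1),\qquad D=Jd .
\]
Let $A=C_0\sqrt c$, where the universal constant $C_0\ge1$ is such that $|v_t|\le Ae^{-t}/4$. When
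$k\in\{0,\dots,M-1\}$ is understood, we write $r=r_k$, $u=u_{t_k}$ and $B=\nabla u$. The matrix $B$ is symmetric.

\begin{proposition}\label{prop:high}
If $n\ge D$, then $f_K\gamma$ is a $\poly(S)$-Lipschitz image of $\gamma$.
\end{proposition}

Split the first $D$ coordinates into $J$ blocks of size $d$. The integer $\lfloor J^2s_1/S\rfloor$ is uniform on
$J^2$ values. We use it to select a block $E\cong\R^d$ and, independently, an offset
$o\in\{0,\frac1J,\dots,\frac{J-1}J\}$. Let $\Pi$ be the orthogonal projection onto $E$, and let $\hat x$ be the
projection of $x$ onto the other $J-1$ blocks. Moving a point within $E$ can change the Gaussian density by a
large factor, so we compensate in the other blocks. Define $b(x):E\to\R^n$ by
\[
  b(x)a=a-\inr ax\,\omega(x),\qquad\omega(x)=\frac{\hat x}{D+|\hat x|^2}.
\]
Then $\Pi b=\Id_E$. For a vector field $a$ with values in $E$, a computation gives
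\[
  \delta(ba)=\inr a{\Pi x}(1-\delta\omega)-\tr(b\nabla a),\qquad
  1-\delta\omega=\frac{2D-d}{D+|\hat x|^2}-\frac{2|\hat x|^2}{(D+|\hat x|^2)^2}.
\]
Hence, in the region
\begin{equation}\label{eq:cone}
  |\Pi x|\le J^{-1/3}(D+|\hat x|^2)^{1/2},
\end{equation}
we have
\begin{equation}\label{eq:b}
  \|b\|\le2,\qquad|\nabla b|\le CJ^{-1/3},\qquad
  |\delta(ba)|\le2\sqrt d\,\big(J^{1/6}|a|+|\nabla a|\big).
\end{equation}
In the same region, $\nabla^2b$ and the derivative of $(1-\delta\omega)\Pi x$ have norm at most $\poly(d)$.

Call $(x,k)$ \emph{good} if the following hold at $x$, and \emph{bad} otherwise:
\begin{enumerate}
\item[(G1)] $\|B(G^*G-\Id)B\|\le\eta^2$;
\item[(G2)] $|G\nabla^ju|\le mr^{1-j}$ for $0\le j\le3$;
\item[(G3)] $|\Pi u|/r+|\Pi B|\le J^{-1/3}$, and~\eqref{eq:cone} holds;
\item[(G4)] $\dist(J^2\ell_1,\mathbb Z)\ge\eta$.
\end{enumerate}
The scale at which a particle will be stopped is
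\[
  \tau(x)=\sup\big\{(2r_k-|x-x'|/A)_+:\ (x',k)\text{ is bad}\big\},\qquad\sup\emptyset=0 .
\]
This function is $1/A$-Lipschitz, and $(x,k)$ is good whenever $\tau(x)<2r_k$.

\begin{lemma}\label{lem:good}
For every $y\in\R^n$, $\Pr_s(\tau(y)>0)\le C\eta$.
\end{lemma}

\begin{proof}
We need $(x,k)$ to be good for all $k$ and all $x$ in the ball $|x-y|\le2Ar_k$. Fix $k$ and let
$U_i=r^{i-1}\nabla^iu(y)$; these tensors do not depend on $s$. By~\eqref{eq:hs}, for $j\le3$ we have
\[
  r^{j-1}\nabla^ju(x)=\sum_{i\ge0}\frac1{i!}U_{i+j}\Big[\Big(\frac{x-y}r\Big)^{\otimes i}\Big],\qquad
  \sum_{i\ge0}\frac{(2A)^i}{i!}|U_{i+j}|\le e^{Cc}\le Q^C .
\]
Let $G_0=G(y)$. Apply Minkowski's inequality to this series, using Lemma~\ref{lem:G} and
$\E_s|\Pi q|^2\le|q|^2/J$. The suprema over the ball of
\[
  \|B(G_0^*G_0-\Id)B\|,\qquad r^{j-1}|G_0\nabla^ju|,\qquad|\Pi u|/r+|\Pi B|
\]
then have $L^2$ norms at most $Q^Cm^{-1/2}$, $Q^C$ and $Q^CJ^{-1/2}$ respectively. By Chebyshev's inequality they
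are below half of their thresholds in (G1)--(G3), except with probability
$Q^C(\eta^{-4}m^{-1}+J^{-1/3})\le\eta/M$. Since $\|G(x)-G_0\|\le CmA/S$ on the ball, we may then replace $G_0$ by
$G(x)$. Take a union bound over $k$.

For all but a fraction $16J^{-1/3}$ of the blocks,
$|\Pi y|\le\frac14J^{-1/3}(D+|\Pi y|^2+|\hat y|^2)^{1/2}$. As $2A\le\frac14J^{-1/3}\sqrt D$, this
implies~\eqref{eq:cone} on all the balls. Finally, (G4) holds everywhere unless $J^2s_1/S$ is within $2\eta$ of an
integer.
\end{proof}

We next need cutoffs with dimension-free second derivatives. Recall the regularization of Lasry and
Lions~\cite{LL}. If $g$ is bounded and $1$-Lipschitz, then
\[
  x\mapsto\sup_z\inf_y\Big\{g(y)+\frac{|y-z|^2}{2\eps}-\frac{|z-x|^2}{\eps}\Big\}
\]
is $1$-Lipschitz, is within $\eps$ of $g$, and has a $C/\eps$-Lipschitz gradient. Its value at $x$ depends only on
the values of $g$ within distance $C\eps$ of $x$. Apply this to $A\tau$ with $\eps=Ar/(4Q)$, and compose with
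smooth step functions. We obtain $\chi_k,\chi_k':\R^n\to[0,1]$ such that
\[
\begin{aligned}
  \chi_k&=1\text{ where }\tau\le(1-1/Q)r,&\qquad\chi_k&=0\text{ where }\tau\ge r,\\
  \chi'_k&=1\text{ where }\tau\le r,&\chi'_k&=0\text{ where }\tau\ge3r/2 .
\end{aligned}
\]
Their gradients are bounded by $CQ/(Ar)$ and are $CQ^2/r^2$-Lipschitz.

We can now define the staircase. Write $E=E_0\oplus\dots\oplus E_{M-1}$ with $E_k\cong\R^{2m}\times\R$, and let
$\Pi_k$ be the projection onto $E_k$. At step $k$ the velocity to be approximated is $\alpha u$, and the
quantities to be rounded form a vector $\theta_k\in E_k$:
\[
  \alpha=\chi_k/f_{t_k},\qquad\theta_k=(\chi_k'\,Gu,\ r\alpha).
\]
Given a parameter $\zeta=(\zeta_0,\dots,\zeta_{M-1})\in E$, call the coordinates of $\zeta_k/(\sigma r_k)$, each
increased by $o$, the \emph{phases} of step $k$. Let $(\xi,r\xi_0)\in\R^{2m}\times\R$ be $\sigma r$ times the vector
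of their fractional parts. Set
\begin{align*}
  W&=B(B^2+\eta^2)^{-1}(GB)^*,&
  \tilde u&=(\Id-b\Pi)(u-W\xi),\\
  \varphi(a)&=\int_0^a\psi(a'/\sigma)\,da',&
  \tilde\alpha&=\varphi(\alpha-\xi_0).
\end{align*}
Thus $\Pi\tilde u=0$ and $(\alpha-2\sigma)_+\le\tilde\alpha\le\alpha$. The matrix $W$ recovers $B$ from $GB$:
under (G1),
\begin{equation}\label{eq:W}
  \|B-WGB\|=\big\|B(B^2+\eta^2)^{-1}\big(\eta^2-B(G^*G-\Id)B\big)\big\|\le\eta .
\end{equation}

Let $g:\R\to[0,1]$ be smooth and $1$-periodic, equal to $0$ near $\mathbb Z$ and to $1$ at distance at least $1/J$
from $\mathbb Z$, with $|g'|\le CJ$. Let $h_k(\zeta)$ be the product of the values of $g$ at all phases of steps
$0,\dots,k$, and put $\beta_k=\psi(Mh_k-k)$. Since $h_k$ is nonincreasing in $k$,
\begin{equation}\label{eq:freeze}
  \beta_k<1\quad\Longrightarrow\quad\beta_j=0\text{ near $\zeta$ for all }j>k .
\end{equation}
The displacement at step $k$ is
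\[
  F_k(x,\zeta)=\kappa\,b\,\theta_k+\eta\,\beta_k\,\tilde\alpha\,\tilde u .
\]
It depends on $\zeta$ only through $\zeta_0,\dots,\zeta_k$. It is $C^1$, because $\beta_k$ vanishes near the jumps
of the fractional parts. It vanishes where $\tau\ge3r/2$, so in estimating it we may assume (G1)--(G3).

\begin{lemma}\label{lem:F}
With derivatives taken in $x$ for fixed $\zeta$, we have $|F_k|\le A\eta r/2$, $|\nabla F_k|\le\eta Q^C$, and
\begin{align*}
  F_k&=\eta\beta_k\tilde\alpha u+O(\eta^2Q^Cr),\\
  \delta F_k&=\eta\beta_k\big(\tilde\alpha\,\delta u-\inr{\nabla\tilde\alpha}u\big)+O(\eta^2Q^C).
\end{align*}
Moreover, $F_k$, $\nabla F_k$ (in the Hilbert--Schmidt norm) and $\delta F_k$ are $(Se^K)^C$-Lipschitz functions
of $(x,\zeta)$.
\end{lemma}

\begin{proof}
Write $W\xi=Bw$ with $w=(B^2+\eta^2)^{-1}(GB)^*\xi$. By~\eqref{eq:hs}, (G2) and Lemma~\ref{lem:G},
\[
  |\nabla^jw|\le\sigma\poly(m)\,r^{1-j}\qquad(0\le j\le2).
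\]
The same bound therefore holds for $Bw$. The identity $\partial_i\delta u=\delta\partial_iu+u_i$ gives
\begin{equation}\label{eq:Bw}
  \delta(Bw)=\inr{\nabla\delta u-u}{w}-\tr(B\nabla w),
\end{equation}
so $|\delta(Bw)|\le\sigma\poly(m)$. By (G3), the field $a=\Pi(u-Bw)$ satisfies $|a|/r+|\nabla a|\le2J^{-1/3}$.
Then~\eqref{eq:b} gives $|\delta(ba)|\le C\sqrt d\,J^{-1/6}$. Altogether,
\[
  |\tilde u-u|\le\eta r,\qquad|\nabla\tilde u-B|\le\eta,\qquad|\delta\tilde u-\delta u|\le\eta .
\]
Next, $\tilde\alpha\le1/f_{t_k}$ and $|\nabla\tilde\alpha|\le|\nabla\alpha|\le Q^C/r$. Finally,
$|\theta_k|/r+|\nabla\theta_k|\le\poly(m)$. So the term $\kappa b\theta_k$ contributes at most $\kappa\poly(J)$ to
each of $|F_k|/r$, $|\nabla F_k|$ and $|\delta F_k|$. These bounds prove the first statement.

For the second, differentiate once more, using~\eqref{eq:Bw} and the formula for $\delta(ba)$. This involves only
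$\nabla^2w$, $\nabla^2\delta u$, $\nabla^2b$, the derivative of $(1-\delta\omega)\Pi x$, second derivatives of $u$,
$Gu$, $f_{t_k}$ and $\varphi$, the Lipschitz constants of $\nabla\chi_k$ and $\nabla\chi_k'$, and the derivatives of
$\beta_k,\xi,\xi_0$ in $\zeta$. All of these are at most $(Se^K)^C$. Operator-norm bounds suffice for the second
derivatives of the cutoffs, since the cutoffs enter as scalar factors.
\end{proof}

Starting from $X_0\in\R^n$, define recursively
\begin{equation}\label{eq:rec}
  \zeta_k=\Pi_kX_k/\kappa+\theta_k(X_k),\qquad X_{k+1}=X_k+F_k(X_k,\zeta),
\end{equation}
and let $T_s(X_0)=X_M$. Since $\Pi F_k=\kappa\theta_k\in E_k$, the coordinates in $E_k$ change only at step $k$.
Thus
\begin{equation}\label{eq:store}
  \Pi_kX_j=\Pi_kX_0\quad(j\le k),\qquad\Pi_kX_j=\kappa\zeta_k\quad(j>k).
\end{equation}

\begin{lemma}\label{lem:lip}
The map $T_s$ is $\poly(1/\kappa)$-Lipschitz.
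\end{lemma}

\begin{proof}
A dot will denote the derivative with respect to $X_0$ in a fixed unit direction. By~\eqref{eq:rec}
and~\eqref{eq:store},
\[
  \dot\zeta_k=(\nabla\theta_k)\dot X_k+(e,e_0),\qquad(e,e_0)=\Pi_k\dot X_0/\kappa,
\]
where $|e|,|e_0|\le1/\kappa$. The term $\kappa b\theta_k$ has derivative at most $\kappa\poly(m)|\dot X_k|$. The
other term of $F_k$ has derivative zero unless $h_k>0$ and $\tau(X_k)<r$. In that case $\chi_k'=1$ near $X_k$, and
$(\dot\xi,r\dot\xi_0)=\dot\zeta_k$. Consequently
\begin{align*}
  \dot\alpha-\dot\xi_0&=-e_0/r,\\
  (u-W\xi)^{\textstyle\cdot}&=(B-WGB)\dot X_k-\dot W\xi-W\dot Gu-We .
\end{align*}
The terms $\dot W\xi$ and $W\dot Gu$ are at most $\sigma\poly(m)|\dot X_k|$. Using~\eqref{eq:W}
and~\eqref{eq:b}, we get
\[
  |(\tilde\alpha\tilde u)^{\textstyle\cdot}|\le\eta Q^C|\dot X_k|+\poly(m)/\kappa .
\]
So whenever $\dot\beta_k=0$,
\[
  |\dot X_{k+1}|\le(1+\eta^2Q^C)|\dot X_k|+\poly(1/\kappa).
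\]
By~\eqref{eq:freeze}, $\dot\beta_k\ne0$ for at most one $k$. At that step there is an extra term, of size at most
\[
  Q^Cr_k|\dot\beta_k|\le\poly(1/\sigma)\sum_{j\le k}\frac{r_k}{r_j}|\dot\zeta_j|
  \le\poly(1/\kappa)\max_{j\le k}|\dot X_j| .
\]
Since $M\eta^2Q^C=K\eta Q^C\le1$, the lemma follows.
\end{proof}

It remains to compute the push-forward. The following bounds hold at every point, which is what
Lemma~\ref{lem:correct} requires.

\begin{lemma}\label{lem:density}
We have $(T_s)_\#(f_0\gamma)=\rho_s\gamma$, where $\rho_s\le Ce^c$ and $\log\rho_s$ is
$\exp(Q^C)\poly(S)$-Lipschitz. For every $y$,
\[
  \Pr\nolimits_s\big(|\log\rho_s(y)-\log f_K(y)|\le\eta Q^C\big)\ge1-C\eta .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:store}, step $k$ is equivalent to the equation
\[
  X_{k+1}=X_k+F_k(X_k,\Pi X_{k+1}/\kappa).
\]
As $\|\nabla F_k\|\le1/2$, it has a unique solution $X_k$ for each $X_{k+1}$. Differentiating it gives
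\[
  (\Id-\kappa^{-1}\partial_\zeta F_k\,\Pi)\,dX_{k+1}=(\Id+\nabla F_k)\,dX_k .
\]
The range of $\partial_\zeta F_k$ is orthogonal to $E$, so the matrix on the left has determinant $1$. Hence each
step is a $C^1$ diffeomorphism with Jacobian $\det(\Id+\nabla F_k)$. For $y=X_M$ and $\zeta=\Pi y/\kappa$, the
change of variables formula reads
\begin{gather*}
  \log\rho_s(y)=\log f_0(X_0)+\sum_k\Delta_k,\\
  \Delta_k=\delta F_k+\tfrac12|F_k|^2-\big(\log\det(\Id+\nabla F_k)-\tr\nabla F_k\big),
\end{gather*}
where $\Delta_k$ is evaluated at $(X_k,\zeta)$. On $\{|H|\le1/2\}$, the function $\log\det(\Id+H)-\tr H$ is
$O(|H|^2)$ and $C$-Lipschitz in the Hilbert--Schmidt norm. So $\Delta_k=\delta F_k+O(\eta^2Q^C)$, and $\Delta_k$ is
$(Se^K)^C$-Lipschitz in $(x,\zeta)$. Solving the steps backwards and using Lemma~\ref{lem:F}, each $X_k$ is a
Lipschitz function of $y$ with constant $(1+\eta Q^C)^M(Se^K)^C$. This gives the Lipschitz bound on $\log\rho_s$.

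Call step $k$ \emph{full} if $\beta_k=1$ and $\tau(X_k)\le(1-1/Q)r_k$. At a full step $\chi_k=1$ and
$\nabla\chi_k=0$, so $\tilde\alpha=1/f_{t_k}+O(\sigma)$ and $\nabla\tilde\alpha=\nabla(1/f_{t_k})$. By
Lemma~\ref{lem:F},
\[
  X_{k+1}-X_k=\eta v_{t_k}+O(\eta^2Q^Cr),\qquad\Delta_k=\eta\,\delta v_{t_k}+O(\eta^2Q^C).
\]
Now $\delta v_t=\partial_t\log f_t+\inr{v_t}{\nabla\log f_t}$. Taylor's theorem and~\eqref{eq:hs} therefore give
\begin{equation}\label{eq:full}
  \Delta_k=\log f_{t_{k+1}}(X_{k+1})-\log f_{t_k}(X_k)+O(\eta^2Q^C).
\end{equation}

At every step, Lemma~\ref{lem:heat} gives $|\tilde\alpha\,\delta u|+|\nabla\alpha||u|\le CQ$, so
$|\Delta_k|\le C\eta Q$. If $\beta_k=0$ or $\tau(X_k)\ge r_k$, then $\Delta_k=O(\eta^2Q^C)$. Consider the first step
that is not full, if there is one. If $\beta_k<1$ there, then all later $\beta_j$ vanish. Otherwise
$\tau(X_k)/r_k>1-1/Q\ge0.9$. Since $\tau(X_{j+1})\ge\tau(X_j)-\eta r_j/2$, the ratio $\tau(X_j)/r_j$ then grows by at
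least $\eta/4$ at each subsequent step. So it reaches $1$ within $1+4/(Q\eta)$ steps and stays above $1$. In both
cases, the sum of $\Delta_j$ from the first non-full step onwards is $O(1)$. Telescoping~\eqref{eq:full} over the
earlier steps gives $\rho_s(y)\le Ce^c$.

Suppose now that $\tau(y)=0$, and that all phases of $\zeta=\Pi y/\kappa$ are at distance at least $1/J$ from
$\mathbb Z$. Then every $\beta_k$ equals $1$, and
\[
  \tau(X_k)\le|X_k-y|/A\le\frac\eta2\sum_{j\ge k}r_j\le0.6\,r_k .
\]
So all steps are full, and~\eqref{eq:full} gives $\log\rho_s(y)=\log f_K(y)+O(\eta Q^C)$. The first assumption fails
with probability at most $C\eta$, by Lemma~\ref{lem:good}. The second fails with probability at most $3d/J\le\eta$,
because $o$ is uniform and independent of $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
We apply Lemma~\ref{lem:mix} to the maps $T_s\circ T^0$, with $T^0$ as in (H1). The trajectory starting from
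$T^0(x)$ stays within distance $CA$ of $x$. The values of the cutoffs at a point depend only on the bad pairs within
distance $CA$ of that point. So $T_s(T^0(x))$ depends on $s$ only through $(E,o)$ and the labels on the ball of
radius $CA$ about $x$. Take $R=CA+1$, and suppose that $s'=s+e_j$ and $(-1)^{s_j}x_{2j-1}\ge R$. Then the labels of
$s$ and $s'$ agree on that ball. If $s$ and $s'$ select the same $(E,o)$, the two maps agree at $x$. If they do not,
then (G4) fails everywhere for both, so $\tau\ge2$ and $T_s=T_{s'}=\Id$.

By Lemmas~\ref{lem:mix} and~\ref{lem:lip}, the density $\rho=\E_s\rho_s$ defines a $\poly(S)$-Lipschitz image of
$\gamma$. By Lemma~\ref{lem:density}, $|f_K/\rho-1|\le\eta Q^C$, and $f_K/\rho$ is $\exp(Q^C)\poly(S)$-Lipschitz.
Lemma~\ref{lem:correct} passes from $\rho\gamma$ to $f_K\gamma$ at the cost of a factor
\[
  C\big(\exp(Q^C)\poly(S)\big)^{\eta Q^C}\le\poly(S),
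\]
since $1/\eta$ is a sufficiently large power of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $D$ and $S$ are at most universal powers of $Q$. If $n<D$, use Proposition~\ref{prop:low}. If $n\ge D$, compose
the map from Proposition~\ref{prop:high} with the map from (H2). The last assertion follows by taking
$N=\sqrt{2\lambda c}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (a), let $T$ be a contraction pushing $\gamma$ onto the normalization of $e^{-V^*}\gamma$, as provided by
Caffarelli's theorem. It pushes the normalization of $e^{-(V-V^*)\circ T}\gamma$ onto $\mu$, and
Theorem~\ref{thm:main} applies to that measure.

For (b), note that~\eqref{eq:v} uses only the bound on the oscillation. It gives
$W_\infty(f_t\gamma,\mu)\le C\sqrt c\,e^{-t}$ and $\Lip\log f_t\le C\sqrt c\,e^t$. Apply Theorem~\ref{thm:main} to
$f_t$, where $C\sqrt c\,e^{-t}=\eps$.
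\end{proof}

\section{On potential improvements}\label{sec:last}

The exponential dependence on $c$ is necessary, even for $n=1$ and $\lambda=2$. For $c\ge1$, let
$V(x)=(c-x^2)_++\log Z_c$, where $Z_c$ is the normalizing constant. Then $V''\ge-2$, the oscillation of $V$ is $c$,
and $Z_c\ge\gamma(|x|\ge\sqrt c)$. If $e^{-V}\gamma$ is an $L$-Lipschitz image of $\gamma$, then the Gaussian
isoperimetric inequality at the median gives
\[
  L\ge e^{V(0)}=e^cZ_c\ge\frac{e^{c/2}}{C\sqrt c}.
\]

Next, no sharper analysis of the map used in Theorem~\ref{thm:neeman} could give Theorem~\ref{thm:main}. That map
is $\lim_{t\to\infty}S_t^{-1}$, where $S_t$ is the flow of $-\nabla\log P_tf$.

\begin{proposition}
For every large $\lambda$ there is a probability density $f=e^{-V}$ with respect to $\gamma$ on $\R^2$, with
$\sup V-\inf V\le\log3$ and $\|D^2V\|\le\lambda$, whose heat-flow map has Lipschitz constant at least
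$\lambda^{1/8}/C$.
\end{proposition}

\begin{proof}
Let $\vartheta$ be the polar angle, and put $f(x)=1+\frac12\psi(2|x|/\eps-1)\cos2\vartheta$ with
$\eps=C\lambda^{-1/2}$. By symmetry, $P_tf(0)=1$, the flow fixes the origin, and $D^2P_tf(0)$ is diagonal. The maps
$S_t^{-1}$ converge in $C^1$, since the derivatives of $\log P_tf$ decay exponentially. So the derivative of their
limit at $0$ has the eigenvalue $\exp\int_0^\infty\partial_{11}P_tf(0)\,dt$. Use~\eqref{eq:hermite} and substitute
$a=\sqrt{1-e^{-2t}}$ to get
\begin{align*}
  \int_0^\infty\partial_{11}P_tf(0)\,dt
  &=\frac18\,\E\Big[|Z|^2\int_0^1\psi(2a|Z|/\eps-1)\,\frac{da}a\Big]\\
  &\ge\frac18\,\E\Big[|Z|^2\log\frac{|Z|}\eps\Big]\ge\frac14\log\frac1\eps-C .\qedhere
\end{align*}
\end{proof}

Our proof gives a large value of $C$, and we prove no lower bound in terms of $\lambda$ that applies to all maps.
The examples of Burago and Kleiner~\cite{BK}, McMullen~\cite{McM}, and Dymond, Kalu\v{z}a and
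Kopeck\'a~\cite{DKK} for the prescribed Jacobian equation suggest that some growth is needed when $n\ge2$, but it
could be much slower than a power of $\log\lambda$. We also do not know whether Theorem~\ref{thm:main} holds with
injective maps: injectivity is lost in Lemma~\ref{lem:mix}.

\end{document}
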